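\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\act}{\mathit{Act}}
\newcommand{\goes}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\weak}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}

\title{Bisimilarity between Pushdown and One-Counter Automata\\ is EXPTIME-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bisimilarity of two pushdown automata is Ackermann-complete, and it is undecidable once silent moves are allowed. We show that a restriction on only one of the two automata is enough to bring the problem down to exponential time. Weak bisimilarity between an arbitrary pushdown automaton, with unrestricted silent moves, and a real-time one-counter automaton is EXPTIME-complete. No relation between the stack and the counter is assumed. Even without silent moves, the previously known bounds were PSPACE-hardness and an Ackermannian algorithm. Our lower bound holds for strong bisimilarity between a visibly pushdown and a visibly one-counter automaton.
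\end{abstract}

\section{Introduction}

Pushdown automata are the standard model of recursive programs, and bisimilarity is the standard way of comparing their behaviour. S\'enizergues proved that strong bisimilarity of pushdown automata is decidable~\cite{Sen05}. The problem later turned out to be nonelementary~\cite{BGKM13}, and in fact Ackermann-complete~\cite{JS19,ZYLX20}. Weak bisimilarity, which abstracts from silent moves, is undecidable already for one-counter automata~\cite{May03}.

It is therefore natural to look for expressive classes on which the cost is moderate. Srba~\cite{Srb09} showed that bisimilarity is EXPTIME-complete for visibly pushdown automata and PSPACE-complete for visibly one-counter automata. B\"ohm, G\"oller and Jan\v{c}ar~\cite{BGJ10,BGJ14} extended the PSPACE bound to all real-time one-counter automata. These results restrict \emph{both} processes. In equivalence checking, however, the two processes play different roles. The specification can be written in a simple formalism, while the implementation has to be taken as it is, with its own use of the stack and its own internal steps.

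This one-sided problem is well understood for finite-state specifications, where it is PSPACE-complete~\cite{KM10}. In this article we settle it for specifications with one counter. Such specifications can say, for example, that every request is acknowledged exactly once, however many requests are pending. As far as we know, the best published upper bound in this case is the general Ackermannian one, and that bound does not apply to implementations with unrestricted silent moves. The synchronized product used in~\cite{Srb09} is of no help, because a stack and an independent counter can simulate a Turing machine.

We prove that weak bisimilarity between a pushdown automaton and a real-time one-counter automaton is decidable in exponential time. We also prove EXPTIME-hardness, for strong bisimilarity between a visibly pushdown and a visibly one-counter automaton. Unless PSPACE equals EXPTIME, the problem is thus strictly harder than its two well-known special cases, in which the specification is finite or the implementation has only a counter.

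The algorithm does not store the stack. It works with \emph{claims}, which say that a top-of-stack symbol behaves like a state of the specification, provided that popping it leads to certain other states of the specification. The counter values in one claim can be kept close to each other, but they are unbounded. Our main technical result, Lemma~\ref{lem:periodic}, says that above an exponential threshold the truth of a claim is periodic in the counter. Moreover, the period is one that the specification already has by itself.

\emph{Related work.} Guessing the outcome of a future pop goes back to the solution of pushdown games by Walukiewicz~\cite{Wal01}. Replacing the lower part of one process by nearby descendants of the other is the balancing step from the decidability proofs for pushdown equivalence~\cite{Sti01,Jan18}. Section~\ref{sec:counter} is not new. It adapts the analysis of one-counter automata in~\cite{BGJ14}, which builds on~\cite{JKM01,VP75}, and we include proofs in order to have the statements in the exact form that we need. The lower bound combines Boolean gates in the style of~\cite{BGS92} with modular tests of a counter, as used for unary alternating automata in~\cite{JS07,Srb09}. Another problem whose complexity has dropped from Ackermannian to elementary is bisimulation finiteness of pushdown automata~\cite{GP}.

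Section~\ref{sec:definitions} fixes the notation. Section~\ref{sec:counter} analyses the specification, Section~\ref{sec:upper} gives the algorithm and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:conclusion} compares the results with earlier ones and says what remains open.

\section{Definitions}\label{sec:definitions}

We consider labelled transition systems over a finite set $\act$ of \emph{visible} actions and a \emph{silent} action $\tau$. Their states are also called \emph{processes}. We write $u\weak{\epsilon}v$ if $v$ is reachable from $u$ by zero or more silent transitions. For $a\in\act$ we write $u\weak{a}v$ if $u\weak{\epsilon}\goes{a}\weak{\epsilon}v$.

A symmetric relation $\R$ is a \emph{weak bisimulation} if, for each $(u,v)\in\R$ and each $u\goes{a}u'$, there is $v'$ with $(u',v')\in\R$ and $v\weak{a}v'$. For $a=\tau$ the last condition reads $v\weak{\epsilon}v'$. \emph{Weak bisimilarity} $\approx$ is the largest weak bisimulation.

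Its approximants are defined as follows. The relation $\approx_0$ contains all pairs. We have $u\approx_{j+1}v$ if, for all $a\in\act\cup\{\epsilon\}$, every $u\weak{a}u'$ is matched by some $v\weak{a}v'$ with $u'\approx_j v'$, and vice versa. The $\approx_j$ form a decreasing chain of equivalences, each of which contains $\approx$.

A process is \emph{silent-free} if it cannot reach a silent transition. On such processes $\approx$ and $\approx_j$ coincide with strong bisimilarity $\sim$ and its approximants $\sim_j$. We use the following observation throughout.
\begin{quote}
Let $u\approx s$, where $s$ is silent-free. If $u$ reaches $u'$ by a path with $j$ visible actions, then $s$ reaches in $j$ steps some $s'$ with $u'\approx s'$. In particular, $u\weak{\epsilon}u'$ implies $u'\approx s$.
\end{quote}

A \emph{pushdown automaton} (PDA) has a finite set $Q$ of control states, a finite stack alphabet $\Gamma$ and finitely many rules $pX\goes{a}q\alpha$, where $p,q\in Q$, $X\in\Gamma$, $\alpha\in\Gamma^*$ and $a\in\act\cup\{\tau\}$. Such a rule induces the transitions $pX\gamma\goes{a}q\alpha\gamma$ for all $\gamma\in\Gamma^*$.

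A \emph{one-counter automaton} (1CA) has configurations $f(c)$, where $f$ is a control state and $c\in\mathbb{N}$. Its \emph{positive rules} apply when $c>0$ and change the counter by $-1$, $0$ or $1$. Its \emph{zero rules} apply when $c=0$ and change the counter by $0$ or $1$. Larger increments written in unary reduce to this form in polynomial time, by keeping a remainder in the control state. Unless stated otherwise a 1CA is \emph{real-time}, that is, it has no silent rules.

A PDA without silent rules is \emph{visibly pushdown} (a vPDA)~\cite{AM04} if $\act$ is partitioned into calls, returns and internal actions, and $|\alpha|$ is $2$, $0$ and $1$, respectively, in the rules for these actions. A v1CA is a 1CA whose counter changes by $1$, $-1$ and $0$, respectively.

We study the following problem. Given a PDA with a configuration $p_0X_0$ and a 1CA with a configuration $f_0(c_0)$, where $c_0$ is written in binary, is $p_0X_0\approx f_0(c_0)$?

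We take one algorithm from the literature.

\begin{thm}[\cite{BGJ10,BGJ14}]\label{thm:bgj}
Given a 1CA and two of its configurations, with counter values written in binary, it is decidable in polynomial space whether they are bisimilar.
\end{thm}

\section{One-Counter Specifications}\label{sec:counter}

Fix a 1CA $M$ with $k\geq2$ control states. If we keep only the positive rules and ignore the counter, we obtain a finite system on the control states of $M$. We call its states \emph{flat}. Clearly $f(c)\sim_k f$ whenever $c\geq k$.

\begin{defi}
A process $u$, of any transition system, is \emph{incompatible} if there is no flat state $f$ with $u\approx_k f$. We let $\dist(u)\in\mathbb{N}\cup\{\infty\}$ be the least number of visible actions on a path from $u$ to an incompatible process. A configuration of $M$ is \emph{live} if its distance is finite.
\end{defi}

Weakly bisimilar processes have the same distance, and flat states have distance $\infty$. Incompatible configurations of $M$ have counter values below $k$, so
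\begin{equation}\label{eq:lower}
\dist(f(c))>c-k .
\end{equation}

\begin{lem}\label{lem:flat}
If a configuration $s$ is not live and $s\sim_k f$ for a flat state $f$, then $s\sim f$.
\end{lem}
\begin{proof}
We show that all such pairs $(s,f)$ form a bisimulation. A move of either component can be matched so that the results satisfy $s'\sim_{k-1}f'$. The configuration $s'$ is not live, so $s'\sim_k f''$ for some flat $f''$. Hence $f'\sim_{k-1}f''$. In a system with $k$ states this implies $f'\sim f''$, and so $s'\sim_k f'$.
\end{proof}

\begin{lem}\label{lem:slope}
There is a number $P\geq5k^2$, polynomial in $k$, with the following properties.
\begin{enumerate}[(i)]
\item For every live $f(c)$ there is a fraction $\sigma=a/b$, with $1\leq b\leq a\leq k$, such that $|\dist(f(c))-\sigma c|\leq P$.
\item For $c\geq P$, the configuration $f(c)$ is live iff $f(c+k!)$ is live.
\end{enumerate}
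\end{lem}
\begin{proof}
Take a shortest path from a live $f(c)$ to an incompatible configuration. Its counter never exceeds $\max(c,k)+k^2$. Otherwise we consider, for each value between $\max(c,k)+1$ and the peak, the control states at the last visit before the peak and at the first visit after it. Two values give the same pair of states, and the path can be shortened. No configuration repeats on the path, so
\begin{equation}\label{eq:hill}
\dist(f(c))\leq k\,(\max(c,k)+k^2+1).
\end{equation}
For $c<5k^2$ this gives (i) with $\sigma=1$.

Let $c\geq5k^2$, and let $\pi$ be the part of the path up to the first configuration with counter $3k^2$, say $g(3k^2)$. This configuration is live, and its distance is polynomial by~\eqref{eq:hill}. We view $\pi$ as a walk in the graph of positive rules. Cut it at the first occurrence of each state, and remove simple cycles from the pieces for as long as possible. What remains is a walk $\pi_0$ of length at most $k^2$, with the same ends and the same set of states as $\pi$.

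The removed cycles together decrease the counter by at least $c-4k^2>0$. Among those that decrease the counter, choose a cycle $C$ that minimizes $\sigma=a/b$, where $a$ is its length and $-b$ its effect. Then $\dist(f(c))\geq\sigma(c-4k^2)$.

Any $b$ cycles contain a nonempty group whose total effect is divisible by $b$. Discard such groups of removed cycles until fewer than $b$ are left, and insert the rest into $\pi_0$. We get a walk $\pi_1$ of length at most $2k^2$ whose effect $d$ is congruent to $3k^2-c$ modulo $b$.

Now let $c'\geq5k^2$ be congruent to $c$ modulo $b$. Insert $(c'-3k^2+d)/b\geq0$ consecutive copies of $C$ into $\pi_1$. The new walk has effect $3k^2-c'$. When it is started in $f(c')$, the counter stays at least $k^2-k>0$, so the walk leads to $g(3k^2)$. Hence $f(c')$ is live, which proves (ii) because $b$ divides $k!$. For $c'=c$ the walk has length at most $2k^2+\sigma c$, which completes the proof of (i).
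\end{proof}

From now on we use a normalized version $N$ of the specification. Its states are the live configurations and the flat states, with their original transitions. The only change is that a target $g(c)$ which is not live is replaced by a fixed bisimilar flat state. For $c\geq k$ we take the flat state $g$, as Lemma~\ref{lem:flat} allows. The change preserves bisimilarity. In $N$, flat states lead only to flat states, and no flat state is bisimilar to a live one.

Let $\Pi$ be a multiple of $k!$. The \emph{shift} of a state adds $\Pi$ to the counter if the state is live, and does nothing if it is flat. By Lemma~\ref{lem:slope}(ii), if $s$ is live with a counter above $P$, then the transitions of the shift of $s$ are exactly the shifts of the transitions of $s$.

\begin{lem}\label{lem:belt}
Given $M$ and a number $W\geq 1$ in binary, one can compute in exponential time a number $e>P$ and a positive multiple $\Pi$ of $k!$, both at most $W\cdot2^{\mathrm{poly}(k)}$, with the following property. Two live states whose counters are at least $e$ and differ by at most $W$ are bisimilar iff their shifts are.
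\end{lem}
\begin{proof}
We may assume $W\geq2P+2$. Put $c_1=k^2(2P+kW)+1$.

Suppose that $f(c)$ and $g(c+d)$ are live and bisimilar, with $c\geq c_1$ and $|d|\leq W$. They have the same distance, so Lemma~\ref{lem:slope}(i) gives fractions with $|\sigma c-\sigma'(c+d)|\leq2P$. Thus $|\sigma-\sigma'|\,c\leq2P+kW$. Distinct fractions of this kind differ by at least $1/k^2$, so $\sigma=\sigma'$. It follows that $|d|\leq2P$.

Let $\col(c)$ be the set of triples $(f,g,d)$ with $|d|\leq2P$ such that $f(c)$ and $g(c+d)$ are live and bisimilar. There are at most $2^{k^2(4P+1)}$ possible values of $\col(c)$. Going through $c=c_1,\,c_1+k!,\,c_1+2\cdot k!,\dots$, we therefore find $e$ and $\Pi$ with $\col(e)=\col(e+\Pi)$. The search takes exponential time, because bisimilarity is decided by Theorem~\ref{thm:bgj} and liveness by a graph search bounded by~\eqref{eq:hill}.

It remains to show that $\col(e+j)=\col(e+\Pi+j)$ for all $j\geq1$. Add to $\sim$ all pairs $(f(e+j),g(e+j+d))$ with $j\geq1$ and $(f,g,d)\in\col(e+\Pi+j)$, together with their inverses. We claim that the result is a bisimulation.

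To match a move in a new pair, shift the pair, match the move there and shift back. In the shifted pair the two moves lead to bisimilar states. If these are flat, we are done. Otherwise they are live, the first has counter $e+\Pi+j'$ with $j'\geq0$, and the counters differ by at most $2P+2\leq W$. So they are recorded in $\col(e+\Pi+j')$. Shifting back gives a new pair if $j'\geq1$, and a bisimilar pair if $j'=0$.

Hence $\col(e+\Pi+j)\subseteq\col(e+j)$. The other inclusion follows by exchanging $e$ and $e+\Pi$.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

Fix also a PDA with control states $Q$ and stack alphabet $\Gamma$. By adding silent rules and a bottom symbol we can assume, up to $\approx$, that every rule $pX\goes{a}q\alpha$ has $|\alpha|\leq2$ and that $p_0X_0$ never empties its stack.

Let $\Out(p\alpha)$ be the set of states $q$ with $p\alpha\goes{}^*q\epsilon$, and put $h=2^{|Q|^2|\Gamma|}$. Each $q\in\Out(pX)$ is reached within $h$ steps. Indeed, a shortest such path has a binary derivation tree in which no triple $(p,X,q)$ repeats along a branch. The sets $\Out(pX)$ are computable in polynomial time by the usual saturation, as are the relations $pX\weak{\epsilon}q\beta$ for $|\beta|\leq2$.

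\subsection{Claims and Their Justification}

Let $t$ assign a process to each state in $\Out(p\alpha)$. The process $p\alpha[t]$ behaves as $p\alpha$ until the stack is emptied in some state $q$, and then continues as $t(q)$. Formally, $p\alpha[t]\goes{a}q\beta[t]$ whenever $p\alpha\goes{a}q\beta$, and $q\epsilon[t]$ is identified with $t(q)$. Note that $p\alpha\beta[t]$ behaves exactly as $p\alpha[t']$, where $t'(q)=q\beta[t]$.

\begin{lem}\label{lem:congruence}
If $t(q)\approx t'(q)$ for all $q\in\Out(p\alpha)$, then $p\alpha[t]\approx p\alpha[t']$. The same holds for each $\approx_j$.
\end{lem}
\begin{proof}
Steps of the PDA are copied. Once a move enters $t(q)$, the rest of it is answered from $t'(q)$. For $\approx$ this defines a weak bisimulation, and for $\approx_j$ it gives an induction on $j$.
\end{proof}

\begin{defi}
A \emph{claim} is a triple $(pX,t,s)$, where $s$ is a state of $N$ and $t$ maps $\Out(pX)$ to states of $N$. We require that whenever $t(q)$ is live, $s$ is live too, and their counters differ by at most $h$.

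The claim is \emph{true} if $pX[t]\approx s$. It is \emph{flat} if $s$ is flat. Otherwise its \emph{level} is the counter value of $s$.
\end{defi}

The restriction on the counters loses nothing.

\begin{lem}\label{lem:centre}
Let $s$ be a state of $N$, let $t^\circ$ take arbitrary processes as values, and suppose that $pX[t^\circ]\approx s$. Then there is a true claim $(pX,t,s)$ with $t(q)\approx t^\circ(q)$ for all $q\in\Out(pX)$.
\end{lem}
\begin{proof}
The process $pX[t^\circ]$ reaches $t^\circ(q)$ in at most $h$ steps. Hence $s$ reaches, in at most $h$ steps, a state $t(q)\approx t^\circ(q)$. Now apply Lemma~\ref{lem:congruence}.
\end{proof}

We next describe a local test on claims. Let $\C$ be a set of claims. Its members can be chained along a stack. For a map $t$ into the states of $N$ we define
\begin{itemize}
\item $t\vdash p\epsilon:s$ iff $t(p)\sim s$, and
\item $t\vdash pY\alpha:s$ iff $\C$ contains a claim $(pY,t',s)$ such that $t\vdash r\alpha:t'(r)$ for all $r\in\Out(pY)$.
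\end{itemize}
A claim $(pX,t,s)$ \emph{offers} a pair $(a,u)$ if this follows by finitely many applications of the next two conditions.
\begin{enumerate}[(O1)]
\item There is a rule $pX\goes{a}q\beta$ with $t\vdash q\beta:u$.
\item We have $pX\weak{\epsilon}qY\beta$ with $|\beta|\leq1$, and $\C$ contains a claim $(qY,t',s)$ that offers $(a,u)$ and satisfies $t\vdash r\beta:t'(r)$ for all $r\in\Out(qY)$.
\end{enumerate}

\begin{defi}
A claim $(pX,t,s)$ is \emph{justified} by $\C$ if the following hold.
\begin{enumerate}[(J1)]
\item For each rule $pX\goes{\tau}q\beta$ we have $t\vdash q\beta:s$.
\item For each rule $pX\goes{a}q\beta$ with $a\in\act$, there is a transition $s\goes{a}u$ with $t\vdash q\beta:u$.
\item If there is no $q$ with $pX\weak{\epsilon}q\epsilon$, then the claim offers $(a,u)$ for each transition $s\goes{a}u$.
\end{enumerate}
The set $\C$ is \emph{self-justifying} if it justifies all its members.
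\end{defi}

Justification is monotone in $\C$. Offers are defined by a least fixed point so that an infinite silent run does not count as an answer.

\begin{lem}\label{lem:sound}
Every member of a self-justifying set is true.
\end{lem}
\begin{proof}
Let $\C$ be self-justifying, and fix a map $t$ into the states of $N$. Let $\R$ be the least relation between configurations of the PDA and states of $N$ such that
\begin{itemize}
\item $(p\epsilon,s)\in\R$ if $t(p)\sim s$, and
\item $(pY\alpha,s)\in\R$ if $\C$ contains a claim $(pY,t',s')$ with $s'\sim s$ and $(r\alpha,t'(r))\in\R$ for all $r\in\Out(pY)$.
\end{itemize}
This relation is closed under replacing $s$ by a bisimilar state. An induction on $|\beta|$ shows:
\begin{itemize}
\item[$(*)$] If $t'\vdash q\beta:u$, and $(r\alpha,t'(r))\in\R$ for all $r\in\Out(q\beta)$, then $(q\beta\alpha,u)\in\R$.
\end{itemize}

We prove that $(p\alpha,s)\in\R$ implies $p\alpha[t]\approx s$, by checking that these pairs extend $\approx$ to a weak bisimulation. Pairs with an empty stack are bisimilar by definition. So let $(pX\alpha,s)\in\R$ be due to a claim $(pX,t',s')$. As $s'\sim s$, we may assume $s'=s$.

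By (J1) and $(*)$, every silent successor of $pX\alpha$ is again related to $s$. By (J2) and $(*)$, every visible move of $pX\alpha$ is matched by $s$.

Now let $s\goes{a}u$. We find an answer by induction on the height of the stack. If $pX\weak{\epsilon}q\epsilon$ for some $q$, then $pX\alpha\weak{\epsilon}q\alpha$ and, as just shown, $(q\alpha,s)\in\R$. Hence $q\alpha[t]$ has an answer.

Otherwise the claim offers $(a,u)$ by (J3), and we use a second induction, on the derivation of this offer. In case (O1), the move $pX\alpha\goes{a}q\beta\alpha$ is an answer by $(*)$. In case (O2), we move silently to $qY\beta\alpha$ and have a claim $(qY,t'',s)$ with a shorter derivation of the offer. By $(*)$ we have $(r\beta\alpha,t''(r))\in\R$ for all $r\in\Out(qY)$, so the second induction hypothesis applies.

Finally, if $(pX,t,s)\in\C$, then $(pX,s)\in\R$, and so the claim is true.
\end{proof}

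We need the converse in a refined form. The \emph{inner processes} of a claim $(pX,t,s)$ are the processes $q\beta[t]$ with $pX\goes{}^*q\beta$. For $L\in\mathbb{N}$, let $\T_L$ be the set of true claims all of whose inner processes have distance at least $L$. In particular, $\T_0$ is the set of all true claims.

\begin{lem}\label{lem:complete}
For every $L$, the set $\T_L$ is self-justifying.
\end{lem}
\begin{proof}
All derivations in this proof refer to $\C=\T_L$. Let $(pX,t,s)\in\T_L$ and $pX\goes{}^*q\beta$. We first show by induction on $|\beta|$ that
\begin{equation}\label{eq:derive}
q\beta[t]\approx u\quad\text{implies}\quad t\vdash q\beta:u
\end{equation}
for every state $u$ of $N$. This is clear for $\beta=\epsilon$.

Let $\beta=Y\beta'$. Lemma~\ref{lem:centre} gives a true claim $(qY,t',u)$ with $t'(r)\approx r\beta'[t]$ for all $r\in\Out(qY)$. Each of its inner processes $q'\gamma[t']$ is weakly bisimilar to $q'\gamma\beta'[t]$, which is an inner process of the original claim. So the new claim lies in $\T_L$. By the induction hypothesis $t\vdash r\beta':t'(r)$, and \eqref{eq:derive} follows. Since $s$ is silent-free, \eqref{eq:derive} gives (J1) and (J2).

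For (J3), assume that $pX$ cannot empty its stack silently, and let $s\goes{a}u$. The process $pX[t]$ has a weak answer. The process reached immediately after the action $a$ is weakly bisimilar to a state of $N$, so later silent steps do not change its class. We thus have
\[
pX\weak{\epsilon}q'Y'\gamma\goes{a}q''\delta\gamma\qquad\text{with}\qquad q''\delta\gamma[t]\approx u .
\]
We show by induction on $|\gamma|$ that every claim of $\T_L$ with such a path offers $(a,u)$.

Split the silent part into $pX\weak{\epsilon}qY\beta$ and $qY\weak{\epsilon}q'Y'\gamma'$, where $\gamma=\gamma'\beta$. If $\gamma=\epsilon$, we take $qY=q'Y'$ and $\beta=\epsilon$. Otherwise we split just after the last configuration of height one, so that $|\beta|=1$.

We have $qY\beta[t]\approx s$. As above, we obtain a claim $(qY,t',s)\in\T_L$ with $t'(r)\approx r\beta[t]$ and $t\vdash r\beta:t'(r)$ for all $r\in\Out(qY)$. Then $q''\delta\gamma'[t']\approx u$. So the new claim offers $(a,u)$. This follows from \eqref{eq:derive} and (O1) if $\gamma=\epsilon$, and from the induction hypothesis otherwise. Condition (O2) finishes the proof.
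\end{proof}

\subsection{Periodicity of True Claims}

Put $R=2h+1$, and let $e$ and $\Pi$ be given by Lemma~\ref{lem:belt} for $W=2R$. The shift of a claim is obtained by shifting all the states of $N$ in it. For $c\geq e+h$, it is a bijection from the claims of level $c$ to those of level $c+\Pi$.

The justification of a flat claim involves only flat states. The justification of a claim $(pX,t,s)$ of level $c$ makes at most one step from $s$ and then chains at most two claims at a time. Every live state that it involves therefore has a counter between $c-R$ and $c+R$. From $N$ it uses only the transitions of $s$ and bisimilarity between the states involved. By Lemma~\ref{lem:belt} we get the following.

\begin{lem}\label{lem:shift}
Let $c\geq e+2R$, and let $\C$ and $\C'$ contain the same flat claims. Suppose that a claim of level between $c-R$ and $c+R$ lies in $\C$ iff its shift lies in $\C'$. Then a claim of level $c$ is justified by $\C$ iff its shift is justified by $\C'$. \qed
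\end{lem}

This alone does not make truth periodic. A chain of justifications could descend through the levels until the counter is small. We now show that this does not happen when the chain starts high enough. Define
\begin{align*}
T&=|Q|\,|\Gamma|\,(k^2+k)^{|Q|},\\
L&=k(e+\Pi+2R)+P,\\
B&=L+h+k+T(h+1).
\end{align*}
All three numbers are at most exponential in the size of the input.

\begin{lem}\label{lem:remote}
Every true claim of level at least $B$ lies in $\T_L$.
\end{lem}
\begin{proof}
Let $(pX,t,s)$ be true and of level $c\geq B$. By~\eqref{eq:lower}, every $t(q)$ has distance at least $L$, and $\dist(s)>T(h+1)$.

Suppose that some inner process has distance below $L$. The path that witnesses this cannot pass through any $t(q)$. So it ends in an incompatible inner process with a nonempty stack. We show that $pX[t]$ then reaches an incompatible process within $T(h+1)$ steps. This contradicts $\dist(pX[t])=\dist(s)$.

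A \emph{hop} from a configuration $qY\gamma$ is one of the following:
\begin{itemize}
\item an application of a rule with a nonempty stack on its right-hand side, or
\item an application of a rule $qY\goes{a}q'Y'Z$, followed by the removal of $Y'$, which ends in $rZ\gamma$ for some $r\in\Out(q'Y')$.
\end{itemize}
A hop can be realized in at most $h+1$ steps and does not touch $\gamma$. Every configuration with a nonempty stack that is reachable from $pX$ is reachable by hops.

Take a shortest sequence of hops from $pX$ to a configuration that gives an incompatible process, and let $q_iY_i\gamma_i$, for $0\leq i\leq n$, be its configurations. The \emph{type} of position $i$ consists of $q_iY_i$ and the $\approx_k$-classes of the processes $r\gamma_i[t]$ for $r\in\Out(q_iY_i)$. These processes are reachable from $pX[t]$, so they are weakly bisimilar to states of $N$. The states of $N$ fall into at most $k^2+k$ classes of $\sim_k$. Hence there are at most $T$ types.

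Suppose that positions $i<j$ have the same type. The hops after position $j$ transform $q_jY_j$ into some $q\beta$ and leave $\gamma_j$ unchanged. We can apply them at position $i$ instead. Since $\Out(q\beta)\subseteq\Out(q_jY_j)$, Lemma~\ref{lem:congruence} gives $q\beta\gamma_i[t]\approx_k q\beta\gamma_j[t]$. So $q\beta\gamma_i[t]$ is incompatible and is reached by fewer hops, which is impossible. Thus $n<T$, as required.
\end{proof}

\begin{lem}\label{lem:periodic}
A claim of level at least $B$ is true iff its shift is true.
\end{lem}
\begin{proof}
If a claim $(pX,t,s)\in\T_L$ has level $c$, then $L\leq\dist(s)\leq kc+P$ by Lemma~\ref{lem:slope}(i). So every member of $\T_L$ is flat or has level at least $e+\Pi+2R$. We can therefore shift the whole set $\T_L$ up or down by $\Pi$.

By Lemmas~\ref{lem:complete} and~\ref{lem:shift}, both resulting sets are self-justifying. By Lemma~\ref{lem:sound}, they consist of true claims. It remains to recall that, by Lemma~\ref{lem:remote}, $\T_L$ contains all true claims of level at least $B$.
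\end{proof}

\subsection{The Algorithm}

\begin{thm}\label{thm:upper}
Weak bisimilarity between a PDA with unrestricted silent moves and a real-time 1CA is decidable in exponential time.
\end{thm}
\begin{proof}
Call a set of claims \emph{periodic} if it contains a claim of level at least $B$ exactly when it contains its shift. Such a set is determined by its flat members and its members of level below $B+\Pi$. At each level there are at most $|Q|\,|\Gamma|\,k\,(k(2h+2))^{|Q|}$ claims, and the same bound holds for the flat claims. So a periodic set has a description of exponential size.

The algorithm starts with the set $\C$ of all claims. While some member of $\C$ is not justified by $\C$, it removes that member. If the member has level at least $B$, it also removes all claims of level at least $B$ that differ from it by repeated shifts. Thus $\C$ stays periodic.

By Lemma~\ref{lem:shift} it suffices to test the flat claims and those of level below $B+\Pi+R$. Each test is a fixed-point computation over exponentially many claims. It uses bisimilarity only between states with exponentially bounded counters, which we tabulate in advance by Theorem~\ref{thm:bgj}. There are exponentially many removals, so the total time is exponential.

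The inclusion $\T_0\subseteq\C$ is an invariant. While it holds, every true claim is justified, by Lemma~\ref{lem:complete} and monotonicity. So an unjustified claim is false, and by Lemma~\ref{lem:periodic} so are the claims removed with it. At the end $\C$ is self-justifying, so $\C=\T_0$ by Lemma~\ref{lem:sound}.

Finally, let $s_0$ be the state of $N$ that represents $f_0(c_0)$. It can be found using Lemma~\ref{lem:slope}(ii). As $\Out(p_0X_0)$ is empty, $p_0X_0\approx f_0(c_0)$ holds iff the claim $(p_0X_0,\emptyset,s_0)$ lies in $\C$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

We reduce from the acceptance problem for alternating linear bounded automata, which is EXPTIME-complete~\cite{CKS81}. The implementation pushes the choices of the two players onto its stack, and evaluates the resulting computation while popping them.

The difficulty is that the specification cannot remember the choices. Every position of the game must therefore be bisimilar to one of two one-counter processes, one for each possible winner. These two processes must differ, although a position does not know who wins it. We arrange that the difference comes to light only at stack heights divisible by an exponentially large number.

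\subsection{Networks of Gates}

A \emph{network} is a finite set of \emph{gates}. Each gate $g$ has an initial value $\init(g)\in\{0,1\}$ and two sets of gates, $S(g,0)$ and $S(g,1)$. For $w\in\{0,1\}^*$ and $x\in\{0,1\}$ we define $\val(g,\epsilon)=\init(g)$ and
\[
\val(g,xw)=1\quad\text{iff}\quad\val(g',w)=0\text{ for all }g'\in S(g,x).
\]
A set of gates is \emph{blind} if it is closed under $S$ and $S(g,0)=S(g,1)$ for all its members. We then write $S(g)$ for this common set.

\begin{lem}\label{lem:network}
From an alternating linear bounded automaton and an input word, one can construct in polynomial time a network with gates $o$, $z$, $D^0$ and $D^1$ such that, for some even number $\Lambda>0$:
\begin{enumerate}[(i)]
\item $D^0$, $D^1$ and $z$ lie in a blind set, and $\val(D^v,w)=v$ for all $w$;
\item $\val(z,w)=1$ iff $|w|$ is a positive multiple of $\Lambda$;
\item the input is accepted iff $\forall x_1\exists x_2\cdots\forall x_{\Lambda-1}\exists x_\Lambda:\ \val(o,x_\Lambda\cdots x_1)=1$.
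\end{enumerate}
\end{lem}
\begin{proof}
We may assume that every configuration of the automaton has two successors, selected by a bit. We may also assume that existential and universal steps alternate, starting with an existential one. Encode configurations by $n$ bits, with logarithmically many bits for each tape cell and the control state stored at the head position. We arrange that one fixed bit signals acceptance and, once set, stays set. Each bit of a successor depends on three cells only. So this bit and its negation have formulae of polynomial size in conjunctive normal form, one for each choice.

For (i), put $S(D^1)=\emptyset$, $S(D^0)=\{D^1\}$ and $\init(D^v)=v$.

For (ii), let $\ell$ range over the doubles of the first $n+2$ primes, and let $\Lambda$ be their least common multiple. Then $6$ divides $\Lambda$ and $\Lambda/3\geq2^n$. Introduce gates $(\ell,j)$ for $0\leq j<\ell$, with $S((\ell,j))=\{(\ell,(j+1)\bmod\ell)\}$. Give $(\ell,j)$ the initial value $1$ iff $j$ is zero or odd. Each letter negates the value once, and $\ell$ is even. So for $|w|=c-1$ we get $\val((\ell,1),w)=1$ iff $\ell$ does not divide $c$. Let $S(z)$ consist of all the gates $(\ell,1)$, and put $\init(z)=0$.

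For (iii) we use three layers of gates.
\begin{itemize}
\item Layer 0 has a gate for each of the $2n$ literals over the bits of a configuration. Its initial values describe the initial configuration.
\item Layer 1 has a gate for each literal, whose only input is the gate of the complementary literal in layer 0.
\item Layer 2 has a gate $g$ for each clause of the formulae, which we pad to have equally many clauses for both choices. The set $S(g,x)$ consists of the gates in layer 1 for the literals of this clause under choice $x$.
\end{itemize}
The inputs of a gate in layer 0 are the gates for the clauses of its formula. Initial values outside layer 0 are arbitrary.

In three consecutive steps, layer 1 copies the literals, layer 2 computes the negations of the clauses, and layer 0 computes the conjunctions of the clauses. Hence on $x_{3i}\cdots x_1$, layer 0 describes the configuration reached by the choices $x_2,x_5,\dots,x_{3i-1}$. In (iii) these variables are quantified existentially and universally in turn, and the other variables do not matter.

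Let $o$ be the gate of the acceptance bit in layer 0. If acceptance can be forced at all, it can be forced within $2^n\leq\Lambda/3$ steps. This gives (iii).
\end{proof}

\subsection{The Reduction}

\begin{lem}\label{lem:hard}
Strong bisimilarity between a vPDA and a v1CA over the same partition of actions is EXPTIME-hard.
\end{lem}
\begin{proof}
Take the network of Lemma~\ref{lem:network}. We build a vPDA with stack symbols $0$, $1$ and a bottom symbol $Z$. It has one call $\mathit{up}$, one return $\mathit{down}$ and internal actions $a$, $b$, $\mathit{test}$, $\mathit{out}$ and $\mathit{yes}$. We write $q\,w$ for the configuration $qwZ$.

Every gate $g$ is a control state, with the rules
\[
gx\goes{\mathit{down}}g'\epsilon\quad\text{for }x\in\{0,1\},\ g'\in S(g,x)\cup\{D^0\},
\]
and $gZ\goes{\mathit{yes}}gZ$ if $\init(g)=1$. An induction on $|w|$ shows that
\begin{equation}\label{eq:gate}
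g\,w\sim D^{\val(g,w)}\,w\qquad\text{and}\qquad D^0w\not\sim D^1w .
\end{equation}
Indeed, up to $\sim$ the successors of $g\,xw$ are just $D^0w$ if $\val(g,xw)=1$, and are $D^0w$ and $D^1w$ otherwise.

The remaining rules apply to every top symbol. In the list below, internal actions leave the stack unchanged, and $q\goes{\mathit{up}}q'x$ pushes $x$. Commas separate alternative targets. We let $v\in\{0,1\}$ and $y\in\{z,D^0,D^1\}$.
\[
\begin{array}{l@{\qquad}l}
K^v\goes{a}U^v_z,\ U^0_{D^1},\ U^1_{D^1} & G\goes{a}U,\ U^0_{D^1},\ U^1_{D^1}\\[2pt]
K^v\goes{b}C^v_z,\ C^0_{D^0},\ C^1_{D^0} & G\goes{b}C,\ C^0_{D^0},\ C^1_{D^0}\\[2pt]
U^1_y\goes{\mathit{up}}K^00 & U\goes{\mathit{up}}K^00,\ G0,\ G1\\[2pt]
U^0_y\goes{\mathit{up}}K^00,\ K^10 & U\goes{\mathit{test}}z\\[2pt]
U^v_y\goes{\mathit{test}}y & C\goes{\mathit{test}}z\\[2pt]
C^v_y\goes{\mathit{test}}y,\quad C^v_y\goes{\mathit{out}}D^v & C\goes{\mathit{out}}o
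\end{array}
\]
The states in the left column, together with the blind gates, never distinguish $0$ from $1$ on the stack. Identifying these two symbols turns them into a v1CA. For such a state $q$, the process $q\,w$ is bisimilar to $q(|w|)$.

Call $c$ a \emph{checkpoint} if it is a positive multiple of $\Lambda$. By~\eqref{eq:gate}, we have $z(c)\sim D^1(c)$ at checkpoints and $z(c)\sim D^0(c)$ elsewhere.

We first show that $K^0(c)\not\sim K^1(c)$, by downward induction from the next checkpoint. At a checkpoint, $K^0(c)$ cannot match the move $K^1(c)\goes{b}C^1_z(c)$. The answer $C^0_z$ fails on $\mathit{out}$, and the two other answers fail on $\mathit{test}$. Elsewhere, it cannot match $K^1(c)\goes{a}U^1_z(c)$. The answer $U^0_z$ fails on $\mathit{up}$ by the induction hypothesis, and the two other answers fail on $\mathit{test}$.

Next define $\win(w)\in\{0,1\}$. If $|w|$ is a checkpoint, put $\win(w)=\val(o,w)$. Otherwise put $\win(w)=1$ iff $\win(0w)=\win(1w)=0$. As $\Lambda$ is even, Lemma~\ref{lem:network}(iii) says that $\win(\epsilon)=1$ iff the input is accepted. We prove by induction on $j$, for all $w$ at once, that
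\[
G\,w\sim_j K^{\win(w)}(c),\qquad\text{where }c=|w| .
\]
Assume this for $j$. Put $v=1$ if $\win(0w)=\win(1w)=0$, and $v=0$ otherwise. The induction hypothesis gives $U\,w\sim_j U^v_z(c)$. By~\eqref{eq:gate} we also have $C\,w\sim C^{\val(o,w)}_z(c)$.
\begin{itemize}
\item Let $c$ be a checkpoint. Then $U^{v'}_z(c)\sim U^{v'}_{D^1}(c)$ for both values of $v'$. So up to $\sim_j$, the $a$-successors on both sides are just $U^0_{D^1}(c)$ and $U^1_{D^1}(c)$. The $b$-successors agree because $\win(w)=\val(o,w)$.
\item Otherwise $C^{v'}_z(c)\sim C^{v'}_{D^0}(c)$ for both values of $v'$. So up to $\sim$, the $b$-successors on both sides are just $C^0_{D^0}(c)$ and $C^1_{D^0}(c)$. The $a$-successors agree up to $\sim_j$ because $\win(w)=v$.
\end{itemize}
This proves the statement for $j+1$.

Both systems are finitely branching, so $GZ\sim K^{\win(\epsilon)}(0)$. Since $K^0(0)\not\sim K^1(0)$, we conclude that $GZ\sim K^1(0)$ iff the input is accepted.
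\end{proof}

Theorem~\ref{thm:upper} and Lemma~\ref{lem:hard} together give our main result.

\begin{thm}
The following problems are EXPTIME-complete:
\begin{enumerate}[(i)]
\item weak bisimilarity between a PDA with silent moves and a real-time 1CA;
\item strong bisimilarity between a real-time PDA and a real-time 1CA;
\item strong bisimilarity between a vPDA and a v1CA.
\end{enumerate}
\end{thm}

\section{Conclusion}\label{sec:conclusion}

The table places our results, shown in bold, among the known ones. Silent moves are allowed only where indicated.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
implementation & specification & (weak) bisimilarity\\
\hline\hline
v1CA & v1CA & PSPACE-complete~\cite{Srb09}\\
1CA & 1CA & PSPACE-complete~\cite{Srb09,BGJ14}\\
PDA with $\tau$ & finite-state & PSPACE-complete~\cite{KM10}\\
\hline
vPDA & v1CA & \textbf{EXPTIME-complete}\\
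PDA & 1CA & \textbf{EXPTIME-complete}\\
PDA with $\tau$ & 1CA & \textbf{EXPTIME-complete}\\
vPDA & vPDA & EXPTIME-complete~\cite{Srb09}\\
\hline
PDA & PDA & Ackermann-complete~\cite{JS19,ZYLX20}\\
1CA with $\tau$ & 1CA with $\tau$ & undecidable~\cite{May03}\\
\hline
\end{tabular}
\end{center}

Against a one-counter specification, an arbitrary recursive implementation costs no more than a visibly pushdown one, and its silent moves cost nothing. The table also shows that the restrictions on the specification cannot simply be dropped. A general stack makes the problem Ackermann-hard, and silent moves make it undecidable.

We have not settled the analogous question for specifications given by BPA processes, that is, by pushdown automata with a single control state. Claims and their justification make sense for any finitely branching specification, but our periodicity argument depends on the counter. A substitute for BPA might come from the regular strings of~\cite{Jan13}. Our results also do not improve the bounds for equivalence of two general deterministic pushdown automata.

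\end{document}
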